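# Counting Edges in Planar Nonamenable Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Benjamini and Schramm that $0<p_c<p_u<1$ on every nonamenable planar transitive graph with one end. Bond and site percolation are treated together. Between a parameter with only finite clusters and a parameter with a unique infinite cluster, every edge either becomes open or can be assigned to an incident vertex or face, with no vertex or face used twice. Nonamenability makes edges more abundant than vertices and faces combined, so a definite proportion of the edges must open. Nothing about critical percolation is needed.

## 1. Introduction

The aim of this note is to derive the nonuniqueness phase of planar hyperbolic percolation from a count of vertices, edges and faces. General background can be found in [LP16], and we recall only what the statements require.

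**The two thresholds.** Let $G$ be an infinite, connected, locally finite graph. It is **transitive** if its automorphisms can carry any vertex to any other. It has **one end** if deleting finitely many vertices always leaves exactly one infinite component. Write $\partial A$ for the set of vertices outside $A$ with a neighbor in $A$. Then $G$ is **nonamenable** if there is an $h>0$ with $|\partial A|\ge h|A|$ for all finite $A$.

In **Bernoulli($p$) bond** or **site percolation**, the edges or the vertices, respectively, are open independently with probability $p$. The components of the open subgraph are the **clusters**. The threshold $p_c$ is the infimum of those $p$ at which an infinite cluster exists a.s., and $p_u$ is the infimum of those at which exactly one exists a.s.

Benjamini and Schramm conjectured in [BS96a] that nonamenability separates the two thresholds. After work of Lalley on Fuchsian groups [Lal98], they proved the following [BS01, Theorem 1.1].

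**Theorem 1.1.** *If $G$ is planar, transitive and nonamenable, and has one end, then both bond and site percolation on $G$ satisfy $0<p_c<p_u<1$.*

Their proof, also presented in [LP16, Chapter 8], classifies the possible numbers of infinite primal and dual clusters. It then applies the theorem of [BLPS99], that critical clusters are finite, to both $G$ and its dual. The details for site percolation are omitted there; Grimmett and Li [GL22] develop the corresponding duality.

For bonds, other routes to $p_c<p_u$ are known. One can combine the harmonic Dirichlet functions of [BS96b] with Gaboriau's theorem on $\ell^2$ Betti numbers [Gab05], or use the dichotomy for unimodular planar maps [AHNR18], or Hutchcroft's operator estimates for hyperbolic graphs [Hut19]. A recent preprint [Ope26] treats all nonamenable quasi-transitive graphs, by a far longer argument.

**The edge count.** Let $d$ be the degree of $G$, fix a vertex $o$, and write $|f|$ for the length of a face $f$. Put
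$$
\delta:=d-2-\sum_{f\ni o}\frac{2}{|f|}. \tag{1.1}
$$
Per vertex, $G$ has $d/2$ edges and $\sum_{f\ni o}1/|f|$ faces. So $\delta/2$ measures the surplus of edges over vertices and faces. We obtain Theorem 1.1 with an explicit gap.

**Theorem 1.2.** *For $G$ as in Theorem 1.1, $\delta>0$. Moreover, $p_u-p_c\ge\delta/d$ for bond percolation, and $p_u^2-p_c^2\ge\delta/d$ for site percolation.*

For example, if all faces are $m$-gons, then $\delta/d=1-2/d-2/m$.

The proof uses no result on critical percolation, no classification of cluster numbers, no monotonicity of uniqueness, and no embedding in the hyperbolic plane. Its only planar inputs are textbook facts about finite graphs. We do not reprove the statements of [BS01] about the behavior at the thresholds themselves, or about Voronoi percolation.

The ideas have clear ancestors. The sparse connected subgraph in Section 3 comes from Lyons's observation that cost greater than one forces $p_c<p_u$ [Lyo00], in the form credited to Gaboriau at the end of [Lyo13]. The bond bound in Theorem 1.2 is Gaboriau's inequality $\beta_1\le\frac d2(p_u-p_c)$ from [Gab05], with $\delta/2$ in the role of $\beta_1$. The duality between connected subgraphs and one-ended forests is used in [BLPS01] and [CGMT21]. The quantity $-\pi\delta$ is the curvature of [AHNR18]. Our contribution is to merge these ideas into one local assignment of edges, which needs none of the surrounding theories and does not distinguish sites from bonds.

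## 2. Terminology and Preliminaries

From now on $G=(V,E)$ satisfies the hypotheses of Theorem 1.1, and $\Gamma=\operatorname{Aut}(G)$. We take $G$ to be simple; see Remark 3.4 for multiple edges. Cycles and paths do not repeat vertices.

A **face** is a chordless cycle $f$ such that deleting the vertices of $f$ leaves $G$ connected. With this definition, $\Gamma$ evidently permutes the faces.

**Proposition 2.1.**

(a) *We have $d\ge3$, and the edges at each vertex $v$ can be ordered cyclically so that each consecutive pair lies on exactly one face, and no other face contains $v$. In particular, each edge lies on exactly two faces.*

(b) *Every cycle is a sum, modulo 2, of finitely many faces.*

(c) *The stabilizer of $o$ in $\Gamma$ is finite.*

These facts are classical, and some version of them underlies every planar proof of Theorem 1.1. We prove them using the atoms of Mader and Watkins [Mad70, Wat70] and Tutte's description of faces [Tut63], following [Die17, Section 4.2].

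Besides the Jordan curve theorem, we use three facts from [Die17]:

- In a 3-connected graph, any two nonadjacent vertices are joined by three paths that meet only at their ends (Menger). The union of three such paths is called a **theta**.
- A theta drawn in the sphere has three regions, one bounded by each pair of its paths.
- In a finite 2-connected graph drawn in the sphere, every region is bounded by a cycle, and every edge borders two regions.

*Proof.* We first show that $G$ is 3-connected. Among the finite nonempty sets $A\subset V$ minimizing $|\partial A|$, choose one of least size. If an image $B=\gamma A$ meets $A$, then
$$
|\partial(A\cap B)|+|\partial(A\cup B)|\le|\partial A|+|\partial B|
$$
shows that $A\cap B$ is also a minimizer, so $B=A$. Thus the images of $A$ partition $V$.

If at most two vertices disconnect $G$, some component is finite, so $|\partial A|\le2$. Each part is then adjacent to at most two others, and the parts are arranged along an infinite path. Any union of consecutive parts has at most four boundary vertices, contrary to nonamenability. Hence $G$ is 3-connected, and $d\ge3$.

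Draw $G$ in the sphere. Since $G$ has one end, one side of any cycle $C$ contains all but finitely many vertices. Call the other side the **inside** of $C$, and call $C$ **empty** if its inside does not meet $G$.

We claim that the empty cycles are the faces. A face has no chords, and the remaining vertices all lie on one side of it, so it is empty. Conversely, let $C$ be empty, and join two nonadjacent vertices off $C$ by a theta. The inside of $C$ lies in a single region of the theta, so $C$ misses the path not bounding that region. Hence deleting $C$ leaves $G$ connected. If $C$ had a chord $ab$, then a path in $G-\{a,b\}$ between the two arcs of $C-\{a,b\}$ would have to enter the inside of $C$. So $\{a,b\}$ would disconnect $G$, which is impossible. This proves the claim.

Any cycle $C$, together with everything inside it, forms a finite graph. This graph is 2-connected, since each inside vertex can reach $C$ while avoiding any one other vertex. Its regions inside $C$ are bounded by empty cycles, whose sum modulo 2 is $C$. This gives (b). It also gives (a) at each vertex inside $C$, by looking at the regions around that vertex.

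By transitivity, (a) now follows once we find a single vertex inside a cycle. Take any theta joining nonadjacent vertices. One of its regions contains all but finitely many vertices. The cycle bounding this region has the inner vertices of the third path inside it.

Finally, an automorphism that fixes a face pointwise also fixes pointwise each face sharing an edge with it. By (a) and connectedness, it is the identity. So an automorphism fixing $o$ is determined by its restriction to one face through $o$, for which there are finitely many choices. This proves (c). ∎

Part (c) gives the **Mass Transport Principle** [Häg97, BLPS99]. Suppose $m:V\times V\to[0,\infty)$ satisfies $m(\gamma x,\gamma y)=m(x,y)$ for all $\gamma\in\Gamma$, and let $s$ be the order of the stabilizer of $o$. Then
$$
\sum_y m(o,y)=\frac1s\sum_{\gamma\in\Gamma}m(o,\gamma o)=\frac1s\sum_{\gamma\in\Gamma}m(\gamma^{-1}o,o)=\sum_x m(x,o). \tag{2.1}
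$$

The **dual** graph $G^\dagger$ has the faces as vertices. For each $e\in E$ it has an edge $e^\dagger$ joining the two faces that contain $e$. By (a) and transitivity, there is a largest face length $L$, and it bounds the degrees in $G^\dagger$. For $\omega\subset E$, let $\omega^\dagger$ be the spanning subgraph of $G^\dagger$ with edges $\{e^\dagger:e\notin\omega\}$. The clusters of $\omega$ are the components of $(V,\omega)$.

Call $S\subset E$ **even** if every face contains an even number of edges of $S$. Modulo 2, a closed walk is a sum of cycles, so (b) gives:
$$
\text{every closed walk traverses an even set an even number of times.} \tag{2.2}
$$

The next lemma is a simple case of volume comparison in nonnegative curvature; compare [HJL15].

**Lemma 2.2.** $\delta>0$.

*Proof.* Fill each face with a regular Euclidean polygon of side length 1. By Proposition 2.1(a), this produces a surface $X$, flat away from the vertices. The total angle at each vertex is
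$$
\sum_{f\ni o}\pi\Bigl(1-\frac2{|f|}\Bigr)=2\pi+\pi\delta .
$$
The complex is locally finite with finitely many shapes, so closed balls are compact and shortest paths exist.

Suppose that $\delta\le0$. If $\delta<0$, call the vertices singular; if $\delta=0$, no point is singular. A shortest path cannot pass through a singular point, because on one side it would form an angle less than $\pi$ and could be shortened. Thus shortest paths between nonsingular points are straight.

Fix a nonsingular point $x$, and identify its tangent plane with $\mathbb R^2$. Let $U$ be the open set of vectors $u$ such that the straight path from $x$, of direction $u$ and length $|u|$, meets no singular point. Let $\varphi(u)$ be its endpoint. By flatness, $\varphi:U\to X$ is a local isometry. The image of $U\cap\{|u|\le r\}$ contains every nonsingular point within distance $r$ of $x$. Hence the ball of radius $r$ about $x$ has area at most $\pi r^2$.

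Each polygon has area at least $\sqrt3/4$, diameter at most $L$, and at most $L$ vertices. It follows that the ball of radius $n$ about $o$ in $G$ has $O(n^2)$ vertices. But nonamenability gives it at least $(1+h)^n$ vertices, a contradiction. ∎

## 3. The Number of New Edges

**Theorem 3.1.** *Let $\omega\subset\omega'\subset E$ be random sets whose joint law is $\Gamma$-invariant. Suppose that a.s. all clusters of $\omega$ are finite and $\omega'$ has exactly one infinite cluster. Call the edges of $\omega'\setminus\omega$ **new**. Then the expected number of new edges at $o$ is at least $\delta$.*

*Proof.* We let each vertex and each face **take** at most one incident edge, in such a way that every edge is new or taken. Each choice below is among finitely many options and is made uniformly and independently, so the construction has invariant law.

*Vertices.* Let $I$ be the infinite cluster of $\omega'$. Each vertex outside $I$ takes an edge leading one step closer to $I$ in $G$. The vertex set of $I$ is a disjoint union of finite $\omega$-clusters. Choose a root in each. Every other vertex of such a cluster takes an edge of $\omega$ leading one step closer to the root, in the metric of that cluster.

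Let $H$ consist of the new edges and the edges taken so far. Then $(V,H)$ is connected. Indeed, $H$ joins every vertex to $I$. Each $\omega'$-edge of $I$ is either new, or has both ends joined by $H$ to the same root.

*Faces.* The graph $H^\dagger$ contains no cycle and no bi-infinite path. Otherwise, the edges of $G$ dual to it would form an even set $S$ disjoint from $H$. An edge of $S$, together with a path in $H$ between its ends, would then violate (2.2).

So each component of $H^\dagger$ is a tree. In a finite component, choose a root, and let every other face point along the path to the root. In an infinite component, each face starts exactly one infinite path: at least one by local finiteness, and at most one because no path is bi-infinite. Let the face point along this path.

A face takes the edge $e$ if $e^\dagger$ is the first edge along which it points. Every edge of $H^\dagger$ is the first edge for one of its two ends. Thus every edge outside $H$ is taken.

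*The count.* A vertex that takes an edge sends mass 1 to each end of that edge. When a face $f$ takes an edge, each vertex of $f$ sends mass $1/|f|$ to each end of that edge. By (1.1), the vertex $o$ sends at most
$$
2+\sum_{f\ni o}\frac2{|f|}=d-\delta .
$$
It receives at least 1 for each incident edge that is not new. Applying (2.1) to the expected masses gives
$$
d-\mathbf E[\text{number of new edges at }o]\le d-\delta. \qquad ∎
$$

**Remark 3.2.** No independence is assumed in Theorem 3.1. This is why site percolation will need no separate argument.

For $p_u<1$ we use a Peierls bound and the following deterministic lemma. The parity argument is of the kind used by Timár [Tim07] for the theorem of Babson and Benjamini [BB99].

**Lemma 3.3.** *If all components of $\omega^\dagger$ are finite, then $\omega$ has at most one infinite cluster.*

*Proof.* Suppose that $K$ and $K'$ are distinct infinite clusters. The set of edges with exactly one end in $K$ is even and disjoint from $\omega$. Split it into classes according to the component of $\omega^\dagger$ that contains the dual edge. Each class is finite. Each class is also even, since the edges of this set on any one face all belong to the same class.

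A path from $x\in K$ to $x'\in K'$ crosses the edge boundary of $K$ an odd number of times. Hence it traverses some class $S$ an odd number of times. Since $G$ has one end, both $K$ and $K'$ meet the infinite component left after deleting the endpoints of $S$. We can therefore return from $x'$ to $x$ through $K'$, this component, and $K$, without using $S$. The resulting closed walk contradicts (2.2). ∎

*Proof of Theorems 1.1 and 1.2.* Give independent uniform $[0,1]$ labels to the edges in the bond case, and to the vertices in the site case. Let $\omega_p$ be the set of edges with label at most $p$ or, respectively, with both endpoint labels at most $p$. The infinite clusters of $\omega_p$ are those of Bernoulli($p$) percolation. Also $\mathbf P[e\in\omega_p]=p^k$, where $k=1$ for bonds and $k=2$ for sites.

There are at most $d^n$ paths of length $n$ from $o$, each contained in $\omega_p$ with probability at most $p^n$. Hence $p_c\ge1/d>0$.

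Let $p<p_c$, so that by the zero-one law $\omega_p$ a.s. has only finite clusters. Let $q$ be any parameter at which there is a.s. exactly one infinite cluster; $q=1$ is one such. Then $q>p$, and Theorem 3.1 applied to $\omega_p\subset\omega_q$ gives $d(q^k-p^k)\ge\delta$. Taking the supremum over $p$ and the infimum over $q$, and using Lemma 2.2, we obtain
$$
p_u^k-p_c^k\ge\delta/d>0 .
$$
This proves Theorem 1.2, and shows that $p_c<p_u\le1$.

Now choose $q\in(p_c,1)$ with $L(1-q^2)^{1/(2d)}<1$. Any $n$ edges of $G$ include at least $n/(2d)$ with pairwise disjoint endpoints. These are absent from $\omega_q$ independently, each with probability at most $1-q^2$. So the expected number of paths of length $n$ in $\omega_q^\dagger$ from a given face is at most
$$
L^n(1-q^2)^{n/(2d)},
$$
which tends to zero. Thus a.s. all components of $\omega_q^\dagger$ are finite. By Lemma 3.3, $\omega_q$ has at most one infinite cluster, and it has one because $q>p_c$. Hence $p_u\le q<1$. ∎

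**Remark 3.4.** Theorem 1.1 also holds with loops and multiple edges. Loops play no role, and multiplicities matter only for bonds. Pass to the underlying simple graph, declaring an edge open when one of its copies is. Use the automorphism group of the multigraph in (2.1) and Theorem 3.1; it acts transitively on the simple graph, which is all that those proofs need. If $M$ is the largest multiplicity, then $p\le\mathbf P[e\in\omega_p]\le Mp$ and $\mathbf P[e\in\omega_q\setminus\omega_p]\le M(q-p)$. The proof above gives $p_c\ge1/(Md)$, $p_u-p_c\ge\delta/(Md)$ and $p_u<1$.

## 4. Open problems

**Question 4.1.** It is shown in [BS01] that the infinite cluster is unique at $p_u$. Is there an equally direct assignment of edges that proves this for sites and bonds at once?

**Question 4.2.** Is there a local count that replaces Theorem 3.1 on transitive graphs that are only quasi-isometric to the hyperbolic plane, and so have no faces?

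## References

[AHNR18] O. Angel, T. Hutchcroft, A. Nachmias and G. Ray. Hyperbolic and parabolic unimodular random maps. *Geom. Funct. Anal.* 28 (2018), 879–942.

[BB99] E. Babson and I. Benjamini. Cut sets and normed cohomology with applications to percolation. *Proc. Amer. Math. Soc.* 127 (1999), 589–597.

[BLPS99] I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Group-invariant percolation on graphs. *Geom. Funct. Anal.* 9 (1999), 29–66.

[BLPS01] I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Uniform spanning forests. *Ann. Probab.* 29 (2001), 1–65.

[BS96a] I. Benjamini and O. Schramm. Percolation beyond $\mathbb Z^d$, many questions and a few answers. *Electron. Comm. Probab.* 1 (1996), 71–82.

[BS96b] I. Benjamini and O. Schramm. Harmonic functions on planar and almost planar graphs and manifolds, via circle packings. *Invent. Math.* 126 (1996), 565–587.

[BS01] I. Benjamini and O. Schramm. Percolation in the hyperbolic plane. *J. Amer. Math. Soc.* 14 (2001), 487–507.

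[CGMT21] C. Conley, D. Gaboriau, A. Marks and R. Tucker-Drob. One-ended spanning subforests and treeability of groups. arXiv:2104.07431.

[Die17] R. Diestel. *Graph Theory*, 5th edition. Springer, 2017.

[Gab05] D. Gaboriau. Invariant percolation and harmonic Dirichlet functions. *Geom. Funct. Anal.* 15 (2005), 1004–1051.

[GL22] G. Grimmett and Z. Li. Hyperbolic site percolation. arXiv:2203.00981.

[Häg97] O. Häggström. Infinite clusters in dependent automorphism invariant percolation on trees. *Ann. Probab.* 25 (1997), 1423–1436.

[HJL15] B. Hua, J. Jost and S. Liu. Geometric analysis aspects of infinite semiplanar graphs with nonnegative curvature. *J. Reine Angew. Math.* 700 (2015), 1–36.

[Hut19] T. Hutchcroft. Percolation on hyperbolic graphs. *Geom. Funct. Anal.* 29 (2019), 766–810.

[Lal98] S. Lalley. Percolation on Fuchsian groups. *Ann. Inst. H. Poincaré Probab. Statist.* 34 (1998), 151–177.

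[LP16] R. Lyons and Y. Peres. *Probability on Trees and Networks*. Cambridge University Press, 2016.

[Lyo00] R. Lyons. Phase transitions on nonamenable graphs. *J. Math. Phys.* 41 (2000), 1099–1126.

[Lyo13] R. Lyons. Fixed price of groups and percolation. *Ergodic Theory Dynam. Systems* 33 (2013), 183–185.

[Mad70] W. Mader. Über den Zusammenhang symmetrischer Graphen. *Arch. Math.* 21 (1970), 331–336.

[Ope26] OpenAI. Nonuniqueness of percolation on nonamenable quasi-transitive graphs. Preprint, September 2026, github.com/openai/math.

[Tim07] Á. Timár. Cutsets in infinite graphs. *Combin. Probab. Comput.* 16 (2007), 159–166.

[Tut63] W. T. Tutte. How to draw a graph. *Proc. London Math. Soc.* 13 (1963), 743–767.

[Wat70] M. E. Watkins. Connectivity of transitive graphs. *J. Combinatorial Theory* 8 (1970), 23–29.
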